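\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\uCoh}{\underline{\operatorname{Coh}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\mathfrak m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
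\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ce}{\check{\mathcal{C}}}

\begin{document}

\title[The Horrocks correspondence]{The Horrocks correspondence for arbitrary
coherent sheaves on toric varieties and other linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Horrocks correspondence to all coherent sheaves on a projective
space, removing the restriction in Coand\u{a}'s theorem. The result holds on
every smooth complete toric variety and, in characteristic zero, on
Grassmannians: the stable category is equivalent to the homotopy category of an
explicit class of minimal differential graded modules over an exterior algebra.
The functor must be modified, because the original one admits no fully faithful
extension. On every smooth complete toric variety other than a projective space
we prove two further results. The intermediate part of the Tate resolution
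determines a sheaf without zero-dimensional subsheaves up to isomorphism. The
cohomology table, in contrast, does not even detect sums of line bundles, so the
ordering hypothesis in the known toric splitting criteria cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Two coherent sheaves on $\PP^n$ are called \emph{stably equivalent} when they
become isomorphic after adding line bundles to each. The corresponding
\emph{stable category} is obtained by killing the morphisms that factor through
sums of line bundles. Horrocks \cite{ho} classified vector bundles up to stable
equivalence by their intermediate cohomology modules together with extension
data. Trautmann \cite{trm} expressed these data by matrices over an exterior
algebra $\Lambda$, and Walter \cite{wal} expressed them in the derived category.
Coand\u{a} and Trautmann \cite{ctr} assembled the matrices into a minimal complex
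of free $\Lambda$-modules. It is the \emph{intermediate part} of the Tate
resolution of Eisenbud, Fl\o ystad and Schreyer \cite{efs}, that is, what remains
after deleting the strands of $\HH^0_*$ and $\HH^n_*$.

Coand\u{a} \cite[Theorems 3.9 and 4.9]{coa} proved that the intermediate part
gives an equivalence from the stable category of the coherent sheaves $\cF$
satisfying
\[
\HH^0(\cF(-t))=0\quad\text{for } t\gg 0 \tag{$*$}
\]
onto a homotopy category of what he calls Horrocks--Trautmann complexes.
Condition $(*)$ says that $\cF$ has no nonzero subsheaf with finite support.
Beyond $\PP^n$, Malaspina and Rao \cite{mr1,mr2} obtained Horrocks-type
classifications of vector bundles on the quadric surface and on smooth
arithmetically Cohen--Macaulay varieties. Tate resolutions were constructed on
products of projective spaces by Eisenbud, Erman and Schreyer \cite{ees}, and on
projective toric varieties by Brown and Erman \cite{be}.

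The main result of this paper, Theorem \ref{main}, is a Horrocks correspondence
with no hypothesis on the coherent sheaf. It holds on every quotient $[U/G]$,
where $G$ is linearly reductive and $U$ is an invariant open subset of a
representation $V$, with complement of codimension at least $2$. Sums of line
bundles are replaced by the bundles associated to representations of $G$. For a
smooth complete toric variety these are again exactly the sums of line bundles.
Varieties that are not such quotients are not treated.

The first section concerns Horrocks' splitting criterion. A vector bundle with
the cohomology table of a sum of line bundles is known to split if those line
bundles are suitably ordered. This was proved in \cite[Theorem 7.2]{ees} for
products of projective spaces, by Brown and Sayrafi \cite{bs} for toric varieties
of Picard rank $2$, and by Sayrafi \cite{say} for all smooth projective toric
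varieties. Whether an ordering hypothesis is needed is left open in
\cite[\S2]{say}. We show that it is needed on \emph{every} smooth complete toric
variety except $\PP^n$ (Theorem \ref{split}).

The second section sets up the Bernstein--Gel'fand--Gel'fand (BGG) functors for
differential graded modules over $\Lambda=\bigwedge V$. This material is known in
substance; we prove the form that we use.

The third section contains the correspondence. Let $S=S(V^*)$ and let $B$ be the
ideal of $V\setminus U$. The stable category of all coherent sheaves on $[U/G]$
is shown to be equivalent to the homotopy category of the minimal cofree
differential graded $\Lambda$-modules $J$ whose linear strands $H^i$ satisfy:
\begin{enumerate}
\item $H^i=0$ for $i<-1$, $H^{-1}$ is coherent on $U$, and $H^i$ is a finitely
generated $S$-module for $i\geq 0$;
\item $\codim H^i\geq i+2$ for all $i$;
\item $J$ is orthogonal, in non-positive degrees, to the BGG transforms of the
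twists of $S/B$.
\end{enumerate}
For toric varieties, (3) is an exactness condition indexed by the primitive
collections. The proof adapts the Horrocks resolutions of \cite{coa} to modules
that need not be finitely generated. For finitely generated modules this
technique goes back to Auslander and Bridger \cite{ab} and Kato \cite{kat}.

The fourth section compares the correspondence with Tate resolutions. On $\PP^n$
our complex is, under $(*)$, the minimal injective resolution of Coand\u{a}'s, and
we recover his theorem. We prove that his own functor has no fully faithful
extension to all coherent sheaves. Finally, we show that on every other smooth
complete toric variety the intermediate part of the Tate resolution determines a
sheaf without zero-dimensional subsheaves \emph{up to isomorphism}
(Theorem \ref{inter}). For example, such a sheaf on a toric surface other than
$\PP^2$ is determined by the single multigraded module $\HH^1_*\cF$. An appendix
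recalls a lemma used in that proof.

\medskip
\noindent\textbf{Notation.} Let $k$ be a field, $G$ a linearly reductive algebraic
group over $k$, and $V$ a representation of $G$ with basis $e_1,\dots,e_r$. The
dual basis is $x_1,\dots,x_r$.

(i) We put $S=k[x_1,\dots,x_r]$ and $\mathfrak m=(x_1,\dots,x_r)$. Modules carry a
compatible rational action of $G$, and morphisms are equivariant. The derived
category of all such $S$-modules is $\DD(S)$, and $\Hom$ without a subscript
denotes morphisms. In $\Hom_S$ and $\Ext_S$ we do not take invariants, and
$M^\vee=\Hom_S(M,S)$. The class $\cP$ consists of the direct summands of the
modules $W\otimes S$, with $W$ a finite-dimensional representation. These are the
finitely generated projective objects. The codimension of a module is the least
height of a prime in its support; it is $\infty$ for the zero module.

(ii) We fix an invariant ideal $B$ of codimension $\geq 2$, and let $U\subseteq V$
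be the complement of its zero set. We write $\Coh$ for the category of coherent
sheaves on $[U/G]$, that is, of equivariant coherent sheaves on $U$. The sheaf of
a module $M$ is $\widetilde M$. We put $\HH^i_*\cF=\HH^i(U,\cF)$ and
$\Gamma_*=\HH^0_*$. The functor $\Gamma_*$ is fully faithful and right adjoint to
sheafification. A module $M$ is \emph{saturated} if
$M=\Gamma_*\widetilde M$, or equivalently if $\Ext^p_S(S/B,M)=0$ for $p=0,1$. The
module $S$ is saturated. If $\cF$ is coherent, then $M=\Gamma_*\cF$ has a finitely
generated submodule $M_0$ with $\widetilde M_0=\cF$. By adjunction
$M^\vee=M_0^\vee$, so $M^\vee$ is finitely generated even when $M$ is not.

(iii) A smooth complete toric variety $X$, of dimension $d\geq 1$ and Picard rank
$\rho$, has the form $U/G$ \cite{cox,mus}. Here $G$ is the torus with character
group $\operatorname{Pic}X$, $S$ is the Cox ring, and $r=d+\rho$. Modules are
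$\operatorname{Pic}X$-graded, and
$\HH^i_*\cF=\bigoplus_a\HH^i(X,\cF(a))$. One has $\rho=1$ only for $X=\PP^d$. We
identify a cone $\sigma$ of the fan with its set of rays in $\{1,\dots,r\}$. The
ideal $B$ is generated by the monomials $x^{\hat\sigma}=\prod_{i\notin\sigma}x_i$,
for $\sigma$ maximal. If $\Ce$ is the \v{C}ech complex of $S$ on these monomials,
then $\HH^i(\Ce\otimes_SM)=\HH^i_*\widetilde M$. A \emph{primitive collection} is a
minimal subset $I$ that is not a cone. We have $B=\bigcap_IP_I$, where $I$ runs
over the primitive collections and $P_I=(x_i:i\in I)$.

(iv) In characteristic zero, the Grassmannian of $s$-planes in $k^n$, $0<s<n$,
arises from $G=\mathrm{GL}_s$ and the open set of injective maps in
$\Hom_k(k^s,k^n)$. The sheaves $W\otimes\cO_U$ are then the sums of Schur functors
of the universal subbundle.

\section{Horrocks' splitting criterion on toric varieties}

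In this section $X$ is a smooth complete toric variety, and $c\geq2$ is the least
size of a primitive collection. Let $(L_\bullet,\partial)$ be the Koszul complex
on $x_1,\dots,x_r$. The module $L_p$ has a basis $\xi_A$ indexed by the
$p$-element subsets $A$. Put $Z_p=\partial L_p\subseteq L_{p-1}$. For $p\geq1$
there are exact sequences of vector bundles
\[
0\to\widetilde Z_{p+1}\to\widetilde L_p\to\widetilde Z_p\to0, \tag{1.a}
\]
and $\widetilde Z_1=\cO_X$.

\begin{lem}\label{surj}
The map $\HH^q_*\widetilde L_c\to\HH^q_*\widetilde Z_c$ is surjective for every
$q$.
\end{lem}

\begin{proof}
We use the fine grading, as in \cite{ems}. Grade $S$ by $\ZZ^r$, with
$\deg x_i=\varepsilon_i$, and give $\xi_A$ the degree
$\varepsilon_A=\sum_{i\in A}\varepsilon_i$. We treat each degree $u\in\ZZ^r$
separately.

Suppose first that $u_i\neq0$ for some $i$. For any monomial $f$ and any
$A\not\ni i$, multiplication by $x_i$ is a bijection
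$(S_f)_{u-\varepsilon_A-\varepsilon_i}\to(S_f)_{u-\varepsilon_A}$. Indeed,
$u_i-1\geq0$ if and only if $u_i\geq0$. Hence $s=x_i^{-1}\xi_i\wedge-$ is a well
defined operator on $(L_\bullet\otimes S_f)_u$. It satisfies
$\partial s+s\partial=\mathrm{id}$ and commutes with further localization. It
therefore gives a section of the morphism of complexes
$(\Ce\otimes L_c)_u\to(\Ce\otimes Z_c)_u$, which proves surjectivity in degree
$u$.

Now let $u=0$. Let $\Delta$ be the simplex whose vertices are the maximal cones.
Let $\Delta_A$ consist of the faces $\{\sigma_0,\dots,\sigma_q\}$ such that
$\sigma_0\cap\dots\cap\sigma_q$ meets $A$. Then $\Ce_{-\varepsilon_A}$ is the
relative cochain complex of $(\Delta,\Delta_A)$. If $A$ is nonempty and contained
in a maximal cone $\sigma$, then $\Delta_A$ is a cone with vertex $\sigma$, so
this complex is acyclic. Consequently $(\HH^q_*\widetilde L_p)_0=0$ for all $q$
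and $1\leq p<c$. The connecting maps of (1.a) then give isomorphisms
\[
(\HH^{q-c+1}_*\cO_X)_0\xrightarrow{\ \sim\ }(\HH^q_*\widetilde Z_c)_0 .
\]

Choose a primitive collection $I$ with $c$ elements. Let
$L'_\bullet\subseteq L_\bullet$ be the Koszul complex on the $x_i$, $i\in I$, and
put $Z'_p=\partial L'_p$. These variables have no common zero on $X$, so
$\widetilde Z'_1=\cO_X$. The same isomorphisms therefore hold for $L'_\bullet$,
compatibly with the inclusion. Thus
$(\HH^q_*\widetilde Z'_c)_0\to(\HH^q_*\widetilde Z_c)_0$ is bijective. Since
$Z'_c\cong L'_c$, the map $Z'_c\to Z_c$ factors through $L_c$.
\end{proof}

\begin{thm}\label{split}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is a projective space.
\item[(b)] If $\mathcal E$ is a vector bundle, $\mathcal L$ is a direct sum of
line bundles, and $h^q(\mathcal E(a))=h^q(\mathcal L(a))$ for all $q$ and all
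$a\in\operatorname{Pic}X$, then $\mathcal E$ is a direct sum of line bundles.
\end{enumerate}
If \textup{(a)} fails, then $\mathcal E=\widetilde Z_c\oplus\widetilde Z_{c+1}$
and $\mathcal L=\widetilde L_c$ violate \textup{(b)}.
\end{thm}

\begin{proof}
Horrocks' criterion \cite{ho} gives (a)$\Rightarrow$(b). Suppose that $X$ is not a
projective space. Then $c<r$, since otherwise any $r-1$ rays would form a cone,
forcing $\rho=1$. By Lemma \ref{surj}, all connecting maps of (1.a) vanish for
$p=c$. Hence $\mathcal E$ and $\mathcal L$ have the same cohomology table. The
module $Z_c=\ker(L_{c-1}\to L_{c-2})$ is saturated, so it is a direct summand of
$\Gamma_*\mathcal E$. Its projective dimension is $r-c>0$, so
$\Gamma_*\mathcal E$ is not free.
\end{proof}

\begin{ex}
On $\PP^1\times\PP^1$ we have $c=2$. The bundle
$(\widetilde Z_2\oplus\widetilde Z_3)(1,1)$, of rank $6$, does not split and has
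the cohomology table of $\cO^{4}\oplus\cO(1,-1)\oplus\cO(-1,1)$.
\end{ex}

\section{The BGG functors}

We return to a general group $G$. The results of this section are variants of
those in \cite{bgg,efs,flo,kra}; for multigraded versions see \cite{bar,be}.

\begin{defn}\label{dg}
Grade $\Lambda=\bigwedge V$ by placing $V$ in degree $1$, and $C=\bigwedge V^*$ by
placing $V^*$ in degree $-1$. Contraction makes $C$ a $\Lambda$-module. A
\emph{dg-module} is a graded equivariant $\Lambda$-module $J$ with a differential
of degree $1$ that anticommutes with the $e_i$. Its \emph{socle} $\soc J$ is the
subcomplex annihilated by $V$. We call $J$ \emph{cofree} if its underlying module
has the form $C\otimes H$ for a graded representation $H$; then $H=\soc J$. The
homotopy category of cofree dg-modules is $\KK(\Lambda)$.

A cofree $J$ is \emph{minimal} if its differential vanishes on the socle. The
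differential is then determined by its components
\[
{\textstyle\bigwedge^j}V^*\otimes H^i\to H^{i+1-j},\qquad j\geq1 .
\]
The components with $j=1$ make each $H^i$ an $S$-module, the $i$th \emph{strand}
of $J$. The submodules $F_qJ=C\otimes\bigoplus_{i\leq q}H^i$ are stable under the
differential. Neither they nor the strands depend on the identification of $J$
with $C\otimes H$.

For $\PP^n$ we have $G=\mathbb G_m$. Place an element of weight $a$ and degree $p$
in position $p+a$, with internal degree $-a$. After an adjustment of signs this
identifies dg-modules with complexes of graded $\Lambda$-modules. The strands and
the filtration become those of \cite[2.8]{coa}.
\end{defn}

\begin{defn}
For a complex $K$ of $S$-modules and a dg-module $J$, put
\begin{align*}
\Phi(K)&=C\otimes K,& d(c\otimes z)&=\textstyle\sum_ie_ic\otimes x_iz
+(-1)^{\deg c}c\otimes dz,\\
\Psi(J)&=S\otimes J,& d(s\otimes y)&=-\textstyle\sum_ix_is\otimes e_iy+s\otimes dy .
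\end{align*}
Both an $S$-linear map $\Psi(J)\to K$ and a $\Lambda$-linear map $J\to\Phi(K)$
amount to a $k$-linear map $J\to K$. This identifies the two $\Hom$ complexes.
Hence $\Psi$ is left adjoint to $\Phi$, also on homotopy categories. For $\PP^n$,
$\Phi$ is the functor denoted $\mathrm G$ in \cite{coa}.
\end{defn}

\begin{lem}\label{min}
Every cofree dg-module $J$ is homotopy equivalent to a minimal one, with socle
$\HH(\soc J)$. This \emph{minimal model} is unique up to isomorphism. The minimal
model $J'$ of $\Phi(K)$ has strands $\HH^i(K)$, and $F_qJ'/F_pJ'$ is the minimal
model of $\Phi(\tau^{[p+1,q]}K)$.
\end{lem}

\begin{proof}
Write $J=C\otimes\soc J$ and $d=d_0+\delta$, where $d_0$ comes from the
differential of $\soc J$ and $\delta$ lowers the exterior degree. Since $G$ is
linearly reductive, each term of $\soc J$ splits into boundaries, cohomology and a
complement of the cycles. This gives a contraction $(\pi,\iota,h)$ of $\soc J$
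onto its cohomology, which we extend to $C\otimes\soc J$. The operator $h\delta$
is nilpotent. The Basic Perturbation Lemma \cite[A.6]{coa} therefore contracts $J$
onto $C\otimes\HH(\soc J)$, with the minimal differential
$\sum_{j\geq0}(-1)^j\pi\delta(h\delta)^j\iota$.

For $J=\Phi(K)$, the $j$th term lowers the exterior degree by $j+1$, and
$\pi\delta\iota$ gives the $S$-module structure of $\HH(K)$. The maps $\iota\pi$,
$h$ and $\delta$ preserve every $\Phi(\tau^{\leq q}K)$, which gives the last
assertion. Finally, a homotopy equivalence of minimal modules is bijective on
socles, and hence bijective.
\end{proof}

\begin{thm}\label{bgg}
The functor $\Phi$ induces an equivalence $\DD(S)\to\KK(\Lambda)$.
\end{thm}

\begin{proof}
We have $\Psi\Phi(K)=(S\otimes C\otimes S)\otimes_SK$, where
$S\otimes C\otimes S$ is the Koszul resolution of the bimodule $S$. This
resolution splits over the right copy of $S$, so the counit $\Psi\Phi(K)\to K$ is
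a quasi-isomorphism. The exterior degree gives a finite, termwise split filtration
of $\Psi\Phi(K)$. Its quotients have the form $S\otimes W$, with $W$ a complex of
representations, which necessarily splits. Hence every morphism from $\Psi\Phi(K)$
to an acyclic complex is null-homotopic. By adjunction,
\[
\Hom_{\KK(\Lambda)}(\Phi K,\Phi K')=\Hom_{\DD(S)}(\Psi\Phi K,K')
=\Hom_{\DD(S)}(K,K').
\]
So $\Phi$ kills acyclic complexes and is fully faithful on $\DD(S)$.

Let $J$ be cofree. On socles, the unit $J\to\Phi\Psi(J)$ is the inclusion
$\soc J\to\Psi(J)$. Let $J_j$ be the annihilator of $\bigwedge^{j+1}V$ in $J$, and
filter $\Psi(J)$ by the subcomplexes $\sum_{a+j\leq m}S^aV^*\otimes J_j$, $m\geq0$.
The first of them is $\soc J$. For $m>0$, the $m$th quotient is the tensor product
of $\soc J$ with the exact Koszul complex
$\bigoplus_{a+j=m}S^aV^*\otimes\bigwedge^jV^*$. Thus the cone of the unit has
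acyclic socle. It is contractible by Lemma \ref{min}.
\end{proof}

\section{The Horrocks correspondence}

\begin{defn}
The \emph{stable category} $\uCoh$ is the quotient of $\Coh$ by the morphisms that
factor through some $W\otimes\cO_U$, with $W$ finite-dimensional. On a smooth
complete toric variety these sheaves are the finite sums of line bundles. There,
by the Krull--Schmidt theorem, isomorphism in $\uCoh$ is stable equivalence.
\end{defn}

\begin{defn}\label{KF}
Let $\cF\in\Coh$ and $M=\Gamma_*\cF$. Choose a finite resolution of $M^\vee$ by
objects of $\cP$, and let $Q$ be its dual. Thus $Q$ lies in degrees $\geq0$ and
$\HH^0(Q)=M^{\vee\vee}$. The biduality map defines a complex
\[
K_\cF:\quad 0\to M\to Q^0\to Q^1\to\cdots,
\]
with $M$ in degree $-1$. It sits in a distinguished triangle
\[
M\to Q\to K_\cF\xrightarrow{\ \epsilon\ }M[1]. \tag{3.a}
\]
Its cohomology modules are
\[
\begin{gathered}
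\HH^{-1}=\ker(M\to M^{\vee\vee}),\qquad
\HH^0=\operatorname{coker}(M\to M^{\vee\vee}),\\
\HH^i=\Ext^i_S(M^\vee,S)\quad(i\geq1).
\end{gathered}\tag{3.b}
\]
\end{defn}

The next lemma is modelled on \cite[Lemma 3.5]{coa}.

\begin{lem}\label{ff}
The assignment $\cF\mapsto K_\cF$ defines a fully faithful functor
$\uCoh\to\DD(S)$.
\end{lem}

\begin{proof}
Let $L\in\cP$. Since $Q^\vee$ resolves $M^\vee$, the map
$\Hom(Q,L)\to\Hom(M,L)$ is bijective, and $\Hom(Q,L[p])=0$ for $p\neq0$. By (3.a),
\[
\Hom(K_\cF,L[p])=0\quad\text{for all }L\in\cP,\ p\leq1. \tag{3.c}
\]
Let $\cF'$ be a second sheaf, with data $M',Q',\epsilon'$. The terms of $Q'$ lie
in degrees $\geq0$, so (3.c) gives
$\Hom(K_\cF,Q')=\Hom(K_\cF,Q'[1])=0$. Composition with $\epsilon'$ is therefore a
bijection
\[
\Hom(K_\cF,K_{\cF'})\xrightarrow{\ \sim\ }\Hom(K_\cF,M'[1]).
\]
In particular, each $f:M\to M'$ determines a unique $K_f$ with
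$\epsilon'K_f=f[1]\epsilon$. Uniqueness makes this a functor.

Next, (3.a) gives an exact sequence
\[
\Hom(Q,M')\to\Hom(M,M')\to\Hom(K_\cF,M'[1])\to\Hom(Q,M'[1]).
\]
As $Q$ is a bounded complex of projectives in degrees $\geq0$, the last group is
zero. For the same reason, the image of the first arrow consists of the maps that
factor through $M\to Q^0$. Because $(Q^0)^\vee\to M^\vee$ is surjective, every map
from $M$ to an object of $\cP$ factors through $Q^0$. So this image consists
exactly of the maps that factor through $\cP$. Since $\Gamma_*$ is fully faithful,
the lemma follows.
\end{proof}

\begin{lem}\label{image}
An object $K\in\DD(S)$ is isomorphic to some $K_\cF$ if and only if:
\begin{enumerate}
\item[(a)] $\HH^i(K)=0$ for $i<-1$, the sheaf of $\HH^{-1}(K)$ is coherent, and
$\HH^i(K)$ is finitely generated for $i\geq0$;
\item[(b)] $\codim\HH^i(K)\geq i+2$ for all $i$;
\item[(c)] $\Ext^p_S(S/B,K)=0$ for $p\leq0$.
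\end{enumerate}
\end{lem}

\begin{proof}
Consider any triangle $M\to Q\to K\to M[1]$, with $M$ a module and $Q$ a bounded
complex in $\cP$ lying in degrees $\geq0$. If $\mathfrak a$ is an ideal of
codimension $\geq2$, then $\Ext^p_S(S/\mathfrak a,Q)=0$ for $p\leq1$. Therefore
\[
\Ext^p_S(S/\mathfrak a,K)\cong\Ext^{p+1}_S(S/\mathfrak a,M)\quad\text{for }p\leq0.
\tag{3.d}
\]
In particular, $K$ satisfies (c) if and only if $M$ is saturated.

Let $K=K_\cF$. Then (c) holds, and (a) follows from (3.b). For (b), take $M_0$ as
in Notation (ii). At a prime of height $\leq1$, the modules $M$ and $M_0$ have the
same localization. A finitely generated module over a field equals its bidual, and
one over a discrete valuation ring surjects onto its bidual. This gives (b) for
$i=-1,0$. The module $M^\vee=M_0^\vee$ is a second syzygy of a finitely generated
module $T$. For $i\geq1$ we get $\HH^i(K)\cong\Ext^{i+2}_S(T,S)$, which has
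codimension $\geq i+2$ because $S$ is regular.

Conversely, assume (a)--(c). By (b), the cohomology of $K$ is bounded. By (a), $K$
has a projective resolution $P$, bounded above, with $P^i\in\cP$ for $i\geq0$. Let
$Q$ be the subcomplex formed by these terms, and put
$M=\operatorname{coker}(P^{-2}\to P^{-1})$. Since $\HH^i(K)=0$ for $i<-1$, we obtain
a triangle as above. The exact sequence $0\to\HH^{-1}(K)\to M\to Q^0$ shows that
$\cF=\widetilde M$ is coherent, and (c) gives $M=\Gamma_*\cF$.

It remains to show that $Q^\vee$ resolves $M^\vee$. Let $L\in\cP$ and $p\leq1$. For
$i\geq0$ we have $p+i<\codim\HH^i(K)$, so $\Hom(\HH^i(K),L[p+i])=0$. The same
vanishing holds for $i=-1$, since $\HH^{-1}(K)$ is a torsion module and
$p-1\leq0$. Hence $\Hom(K,L[p])=0$ for $p\leq1$. It follows that
$\Hom(Q,L[p])\to\Hom(M,L[p])$ is bijective for $p\leq0$. Taking $L=W\otimes S$ for
all $W$, we see that $Q^\vee\to M^\vee$ is a quasi-isomorphism. Thus
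$K\cong K_\cF$.
\end{proof}

\begin{defn}\label{HM}
A \emph{Horrocks module} is a minimal cofree dg-module $J$, with strands $H^i$,
such that:
\begin{enumerate}
\item $H^i=0$ for $i<-1$, the sheaf of $H^{-1}$ is coherent, and $H^i$ is finitely
generated for $i\geq0$;
\item $\codim H^i\geq i+2$ for all $i$;
\item every morphism $\Phi(W\otimes S/B)\to J[p]$ is null-homotopic, for $p\leq0$
and $W$ any finite-dimensional representation.
\end{enumerate}
For $\cF\in\Coh$, we denote by $J(\cF)$ the minimal model of $\Phi(K_\cF)$.
\end{defn}

\begin{thm}[The Horrocks correspondence]\label{main}
The functor $\cF\mapsto J(\cF)$ is an equivalence from the stable category $\uCoh$
of all coherent sheaves on $[U/G]$ onto the full subcategory of $\KK(\Lambda)$
formed by the Horrocks modules. The strands of $J(\cF)$ are the modules
\textup{(3.b)}. Two sheaves are isomorphic in $\uCoh$ if and only if their
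Horrocks modules are isomorphic as dg-modules.
\end{thm}

\begin{proof}
The functor is fully faithful by Lemma \ref{ff} and Theorem \ref{bgg}. By Theorem
\ref{bgg} and Lemma \ref{min}, every minimal cofree $J$ is the minimal model of
some $\Phi(K)$, and its strands are the $\HH^i(K)$. Moreover,
\[
\Hom_{\KK(\Lambda)}(\Phi(W\otimes S/B),J[p])=(W^*\otimes\Ext^p_S(S/B,K))^G .
\]
Conditions (1)--(3) on $J$ are therefore conditions (a)--(c) on $K$, and Lemma
\ref{image} identifies the essential image. The last assertion is the uniqueness
of minimal models.
\end{proof}

\begin{cor}\label{vb}
Vector bundles correspond to the minimal cofree dg-modules whose strands $H^i$
vanish for $i\leq0$ and, for $i\geq1$, are finitely generated, supported on
$V\setminus U$, and of codimension $\geq i+2$.
\end{cor}

\begin{proof}
If $\widetilde K_\cF$ is exact, then $\cF$ has a finite right resolution by vector
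bundles, so it is locally free. The converse is clear from (3.b). Now suppose that
all the strands of $J$ are supported on $V\setminus U$, and that $H^i$ is the
lowest nonzero one. The first nonzero $\Ext^p_S(S/B,K)$ then occurs for $p=i$. So
condition (3) says exactly that $i\geq1$.
\end{proof}

\begin{rem}
On a smooth complete toric variety, condition (3) can be read directly from $J$.
Let $J_I$ be the subcomplex annihilated by the $e_j$ with $j\notin I$. Then (3) is
equivalent to
\[
\HH^p(J_I)=0\quad\text{for every primitive collection $I$ and every }p\leq-|I|.
\]
Indeed, $\Phi(K)_I$ is the Koszul complex of $K$ on the $x_i$, $i\in I$. Hence
$\HH^p(J_I)$ is a twist of $\Ext_S^{p+|I|}(S/P_I,K)$. By (3.d), it is enough to see
that $M$ is saturated if and only if $\Ext^p_S(S/P_I,M)=0$ for $p\leq1$ and all
$I$. Necessity holds because $S/P_I$ is $B$-torsion. For sufficiency, note that a
nonzero $B$-torsion module has a nonzero element killed by some $P_I$. Apply this
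first to $\HH^0_B(M)$ and then to $\HH^1_B(M)$.
\end{rem}

\begin{ex}
On $\PP^1\times\PP^1$, stable classes of vector bundles correspond to isomorphism
classes of triples $(H^1,H^2,\eta)$. Here $H^1$ is a finitely generated bigraded
$B$-torsion module of dimension $\leq1$, $H^2$ is a bigraded module of finite
length, and $\eta\in\Ext^2_S(H^2,H^1)_0$.
\end{ex}

\section{The Horrocks correspondence and Tate resolutions}

In this section $X$ is a smooth complete toric variety. We write $(-)^*$ for the
graded $k$-dual, and $\RHom_S(P,N)$ for the derived functor of
$\bigoplus_a\Hom(P,N(a))$. For a coherent sheaf $\cF$ we keep the notation $M$,
$Q$ of Definition \ref{KF}.

\begin{defn}
The \emph{Tate resolution} $T(\cF)$ is the minimal model of
$\Phi(\Ce\otimes_SM)$. Up to regrading, this is the construction of
\cite{efs,be}. Its strands are the $\HH^i_*\cF$. Its \emph{intermediate part} is
\[
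T^\circ(\cF)=F_{d-1}T(\cF)/F_0T(\cF).
\]
By Lemma \ref{min}, $T^\circ(\cF)$ is the minimal model of $\Phi(Y_\cF)$, where
$Y_\cF=\tau^{[1,d-1]}(\Ce\otimes_SM)$.
\end{defn}

Put $E=\HH^d_*\cO_X$ and $w=\sum_i\deg x_i$. Serre duality gives
$E\cong S(-w)^*\cong\HH^r_{\mathfrak m}(S)$, an injective graded module. The
functor $\HH^d_*$ is right exact and commutes with direct sums, so
$\HH^d_*\cF=E\otimes_SM$. The graded dual of the map $E\otimes_SM\to E\otimes_SQ$
is a twist of $Q^\vee\to M^\vee$. Hence
\[
E\otimes_SM\to E\otimes_SQ\quad\text{is a quasi-isomorphism.} \tag{4.a}
\]

\begin{prop}\label{pn}
For every coherent sheaf $\cF$ on $\PP^n$ there is a quasi-isomorphism
$T^\circ(\cF)\to J(\cF)$, which is an isomorphism if $\cF$ is locally free. As a
complex of $\Lambda$-modules, $J(\cF)$ is bounded below if and only if $\cF$
satisfies $(*)$. In that case it is the minimal injective resolution of
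$T^\circ(\cF)$.
\end{prop}

\begin{proof}
We have $(\RG M)[1]\cong\tau^{\geq1}(\Ce\otimes M)$ and
$\RG Q\cong(E\otimes Q)[-n-1]$. By (4.a), the map $\RG M\to\RG Q$ is the
projection onto the top cohomology module. Thus $\RG K_\cF\cong Y_\cF$, and there
is a distinguished triangle
\[
Y_\cF\to K_\cF\to\Ce\otimes K_\cF\to Y_\cF[1].
\]
Each term of $\Ce\otimes K_\cF$ is a sum of modules on which some variable acts
invertibly. The Koszul complex of such a module is exact, so
$\Phi(\Ce\otimes K_\cF)$ is acyclic. This gives the quasi-isomorphism. If $\cF$ is
locally free, then $\Ce\otimes K_\cF$ is itself acyclic, and we obtain an
isomorphism.

The strands $H^i$ with $i\geq0$ are finitely generated, and $M/H^{-1}$ embeds in
$Q^0$. So $J(\cF)$ is bounded below if and only if $M$ vanishes in low degrees,
which is $(*)$. The terms of $J(\cF)$ are injective, which gives the last
assertion.
\end{proof}

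Under $(*)$, the complex $T^\circ(\cF)$ is the Horrocks--Trautmann complex of
$\cF$, by \cite[Theorem 4.9]{coa}. Projective and injective resolutions give
equivalent models of the bounded derived category of $\Lambda$. The restriction
of Theorem \ref{main} to complexes that are bounded below is therefore
\cite[Theorem 3.9]{coa}, expressed with injective resolutions. The next result
shows that this change of model is needed.

\begin{prop}\label{noext}
Let $n\geq2$. No fully faithful functor $\Xi$, from $\uCoh\,\PP^n$ to the homotopy
category of complexes of graded $\Lambda$-modules, satisfies
$\Xi(\cF)\cong T^\circ(\cF)$ for all $\cF$ with property $(*)$.
\end{prop}

\begin{proof}
Suppose that $\Xi$ exists. Let $z$ be a rational point of a line $\ell$, and put
$R=\Xi(\cO_z)$. A map from a vector bundle $\mathcal E$ to $\cO_z$ factors through
$\cO(b)$ as soon as $\mathcal E^\vee(b)$ is globally generated. By fullness, every
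map $T^\circ(\Omega^1(a))\to R$ is null-homotopic. The complex
$T^\circ(\Omega^1(1-p))$ has a single term, $C(p-1)$ in position $p$.

The complex $A=T^\circ(\cO_\ell)$ is bounded above, and
$A^p=\HH^1(\cO_\ell(p-1))\otimes C(p-1)$. Let $f:A\to R$ be a morphism that
vanishes in positions $>p$. Then $f^p$ defines a morphism $A^p[-p]\to R$, so
$f^p=d_Rh^p$ for some $h^p:A^p\to R^{p-1}$. Subtracting the corresponding
null-homotopic morphism makes $f$ vanish in positions $\geq p$. By descending
induction, every morphism $A\to R$ is null-homotopic.

On the other hand, $\cO_\ell$ has no nonzero map to a line bundle. The surjection
$\cO_\ell\to\cO_z$ is therefore nonzero in the stable category, which contradicts
faithfulness.
\end{proof}

We now turn to Picard rank at least $2$, where the intermediate part carries more
information than the stable class.

\begin{lem}\label{loc}
Let $\cG$ be coherent, $N=\Gamma_*\cG$, and $f$ a monomial. Let $\cG_f$ be the
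largest coherent subsheaf of $\cG$ whose support does not meet the divisor of $f$.
Then $\RHom_S(S_f,N)\cong\Gamma_*\cG_f$. Consequently:
\begin{enumerate}
\item[(a)] the modules $\Ext^p_S(E,N)$ have finite-dimensional homogeneous
components, and $\RHom_S(E,S)\cong S[-r]$;
\item[(b)] if $\cG$ has no nonzero subsheaf with finite support, then
$\RHom_S(\Ce\otimes_SP,N)=0$ for every bounded complex $P$.
\end{enumerate}
\end{lem}

\begin{proof}
In degree $a$, the complex $\RHom_S(S_f,N)$ is the derived inverse limit of the
spaces $N_{a-j\deg f}$, $j\geq0$, under multiplication by $f$. These spaces are
finite-dimensional, so $\lim^1$ vanishes. Each member of a compatible sequence is
divisible by all powers of $f$. By Krull's intersection theorem its germs vanish
along the divisor of $f$, so it lies in $\Gamma_*\cG_f$. On that module $f$ acts
bijectively. This proves the formula.

For (a), note that $E[-r]$ is quasi-isomorphic to
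$S\to\bigoplus_iS_{x_i}\to\dots\to S_{x_1\cdots x_r}$, and that $(\cO_X)_f=0$ for
$f$ nonconstant. For (b), the terms of $\Ce\otimes P$ are sums of $S_f$-modules
with $f$ divisible by some $x^{\hat\sigma}$. For such $f$, the support of $\cG_f$ is
complete and lies in the affine chart of $\sigma$. It is therefore finite, and
$\cG_f=0$.
\end{proof}

\begin{thm}\label{inter}
Assume that $X$ is not a projective space. Let $\cF$ and $\cF'$ be coherent sheaves
with no nonzero subsheaf of finite support. If
$T^\circ(\cF)\cong T^\circ(\cF')$, then $\cF\cong\cF'$.
\end{thm}

\begin{proof}
By Theorem \ref{bgg}, $Y_\cF\cong Y_{\cF'}$. We show that $Y=Y_\cF$ determines
$\dim\Hom(\cF,\cG)$ for every $\cG$ with no nonzero subsheaf of finite support. The
theorem then follows from Lemma \ref{bon}.

Since $E$ is injective, there is a morphism of complexes $\Ce\to E[-d]$ that
induces the identity on $\HH^d$. For a bounded complex $P$, put
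\[
\Theta(P)=\operatorname{Cone}\bigl(\Ce\otimes_SP\to(E\otimes_SP)[-d]\bigr)[-1].
\]
The composite $S\to\Ce\to E[-d]$ is zero, so there is a morphism of complexes
$P\to\Theta(P)$, natural in $P$. We have
$\Theta(M)\cong\tau^{\leq d-1}(\Ce\otimes M)$, and hence a distinguished triangle
\[
M\to\Theta(M)\to Y\to M[1]. \tag{4.b}
\]
Let $N=\Gamma_*\cG$, with $\cG$ as above. Lemma \ref{loc}(b) gives a natural
isomorphism $\RHom_S(\Theta(P),N)\cong\RHom_S(E\otimes P,N)[d+1]$. Together with
(4.a), this yields
\[
\begin{aligned}
\RHom_S(\Theta(M),N)&\cong\RHom_S(\Theta(Q),N)\\
&\cong M^\vee\otimes^{\mathrm L}_S\RHom_S(E,N)[d+1].
\end{aligned}\tag{4.c}
\]
By naturality, the map $\RHom_S(\Theta(M),N)\to\RHom_S(M,N)$ factors through
\[
\RHom_S(\Theta(Q),N)\to\RHom_S(Q,N). \tag{4.d}
\]

\emph{Step 1: $Y$ determines $M^\vee$.} Take $N=S$. By Lemma \ref{loc},
$\RHom_S(\Theta(S),S)\cong S[1-\rho]$. Since $\Theta(Q)=\Theta(S)\otimes_SQ$, the map
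(4.d) is the tensor product of $Q^\vee$ with a morphism $S[1-\rho]\to S$. That
morphism is zero, because $S$ is projective and $\rho\geq2$. The dual of (4.b)
therefore splits:
\[
\RHom_S(Y,S)\cong M^\vee[1-\rho]\oplus\RHom_S(M,S)[-1].
\]
Thus $\Ext^1_S(Y,S)$ is $M^\vee\oplus M^\vee$ if $\rho=2$, and $M^\vee$ if
$\rho\geq3$. The Krull--Schmidt theorem for finitely generated graded modules shows
that $M^\vee$ is determined up to isomorphism.

\emph{Step 2: $Y$ determines $\dim\Hom(\cF,\cG)$.} We have $\Hom(Q,N[1])=0$. By the
factorization through (4.d), the map $\Hom(\Theta(M),N[1])\to\Hom(M,N[1])$ is zero.
So (4.b) gives an exact sequence
\begin{multline*}
0\to\Hom(Y,N)\to\Hom(\Theta(M),N)\to\Hom(\cF,\cG)\\
\to\Hom(Y,N[1])\to\Hom(\Theta(M),N[1])\to0 .
\end{multline*}
By (4.c) and Lemma \ref{loc}(a), the two terms involving $\Theta(M)$ are
finite-dimensional, and their dimensions depend only on $M^\vee$ and $N$. The
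middle term is finite-dimensional, hence so are all five. By Step 1, the dimension
of the middle term depends only on $Y$ and $N$.
\end{proof}

Both hypotheses of Theorem \ref{inter} are needed. Adding a skyscraper sheaf never
changes $T^\circ$, and on $\PP^n$ neither does adding a line bundle. For $d=2$ we
have $Y_\cF=(\HH^1_*\cF)[-1]$, which gives the following case.

\begin{cor}
On a smooth complete toric surface other than $\PP^2$, a coherent sheaf with no
nonzero subsheaf of finite support is determined up to isomorphism by the graded
$S$-module $\bigoplus_{a\in\operatorname{Pic}X}\HH^1(\cF(a))$.
\end{cor}

By Theorem \ref{split}, the module structure cannot be replaced here by the Hilbert
function, even if those of $\HH^0_*$ and $\HH^2_*$ are given as well.

\appendix
\section{A comparison of dimensions}

The following argument is due to Bongartz \cite{bon}, who generalized a theorem of
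Auslander. We repeat it to show that a restricted class of test sheaves suffices.

\begin{lem}\label{bon}
Let $\mathcal A$ be a class of coherent sheaves on a complete variety, closed under
finite direct sums and subsheaves. If $\cF,\cF'\in\mathcal A$ and
$\dim\Hom(\cF,\cG)=\dim\Hom(\cF',\cG)$ for all $\cG\in\mathcal A$, then
$\cF\cong\cF'$.
\end{lem}

\begin{proof}
After cancelling, we may assume that $\cF$ and $\cF'$ have no common indecomposable
summand. A basis of $\Hom(\cF,\cF')$ defines a morphism $\varphi:\cF^m\to\cF'$. Its
kernel $\cG$ lies in $\mathcal A$, and the sequence
\[
0\to\Hom(\cF,\cG)\to\Hom(\cF,\cF^m)\to\Hom(\cF,\cF')\to0
\]
is exact. Replacing the first argument by $\cF'$ gives a left exact sequence whose
terms have the same dimensions, so it is exact too. Hence $\varphi$ has a section.
By the Krull--Schmidt theorem $\cF'=0$, and by symmetry $\cF=0$.
\end{proof}

\end{document}
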